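# Crossing the Cauchy boundary with one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Es and Uh proved that the sinc-kernel deconvolution estimator with symmetric $\lambda$-stable noise is asymptotically normal, with different limits for $1<\lambda\le 2$, for $\lambda=1$, and for $1/3<\lambda<1$. We give a proof of about one page that covers all three cases, using only calculus, dominated convergence and Lindeberg's theorem. The same proof covers the remaining range $0<\lambda\le 1/3$. It also weakens the bandwidth condition for $\lambda<1$ from $nh\to\infty$ to $nh^{1-\lambda}\to\infty$, which we show is necessary.

## 1. The theorem

Let $X_1,\dots,X_n$ be independent copies of $X=Y+Z$, where $Y$ and $Z$ are independent and

$$
\mathrm E\,e^{itZ}=e^{-|t|^\lambda/\mu},\qquad \mu>0,\quad 0<\lambda\le 2 .
$$

The characteristic function of $X$ is integrable, so $X$ has a bounded continuous density $g$. We assume nothing about the law of $Y$. The deconvolution estimator of the density of $Y$, with the sinc kernel and bandwidth $h>0$, is

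$$
f_{nh}(x)=\frac1{2\pi n}\sum_{j=1}^n\int_{-1/h}^{1/h}e^{it(X_j-x)}\,e^{|t|^\lambda/\mu}\,dt .
$$

Fix $x\in\mathbb R$, and define $r$ and $\sigma^2$ as follows.

| Range | $r$ | $\sigma^2$ |
|---|---|---|
| $1<\lambda\le2$ | $h^{\lambda-1}$ | $\dfrac{\mu^2}{2\pi^2\lambda^2}$ |
| $\lambda=1$ | $1$ | $\dfrac1{2\pi^2}\displaystyle\int\frac{\mu^2\,g(u)}{1+\mu^2(u-x)^2}\,du$ |
| $0<\lambda<1$ | $h^{(\lambda-1)/2}$ | $\dfrac{\mu\,g(x)}{2\pi\lambda}$ |

**Theorem.** *Let $n\to\infty$ and $h\to0$. If $\lambda<1$, assume also that $nh^{1-\lambda}\to\infty$. Then*

$$
\frac{\sqrt n}{r\,e^{1/(\mu h^\lambda)}}\,\bigl(f_{nh}(x)-\mathrm E f_{nh}(x)\bigr)\ \xrightarrow{\ \mathcal D\ }\ N(0,\sigma^2).
\tag{1}
$$

### Previous results

Van Es and Uh [1, Theorems 2.1–2.3] proved (1) for $1/3<\lambda\le2$, assuming $nh\to\infty$ when $\lambda<1$. Since $nh^{1-\lambda}\ge nh$ for $h\le1$, the Theorem contains all three of their theorems. Their proof has four main ingredients:

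- asymptotic expansions of Laplace-type integrals;
- a quantitative approximation of a random frequency by an exponential variable;
- two equidistribution statements for $(X-x)/h \bmod 2\pi$, proved with Riemann sums;
- a separate computation of second and fourth moments in each regime.

Earlier, Zhang [6], Fan [4], and Fan and Liu [5] proved studentized limit theorems that do not identify the asymptotic variance. In [2], Van Es and Uh treated more general kernels and noise with $\lambda>1$. There they assumed $\mathrm EX^2<\infty$, which excludes non-Gaussian stable noise. They also treated standard Cauchy noise with the sinc kernel, using a closed formula for the estimator.

Butucea and Tsybakov [3, Proposition 2] gave upper bounds for the variance for all $\lambda>0$. According to [1], Uh's thesis [7] contains versions for more general kernels; I have not consulted it. I know of no proof of the three-regime result by a method other than that of [1].

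### What is new

The main contribution is the proof in Section 2, which needs none of the four ingredients above. It derives a single variance formula, valid for every $\lambda\in(0,2]$ as $h\to0$:

$$
n\operatorname{Var}f_{nh}(x)\ \sim\ \frac{e^{2/(\mu h^\lambda)}}{2\pi^2}\;\mathrm E\,\frac1{a^2+(X-x)^2},
\qquad a=\frac\lambda\mu\,h^{1-\lambda}.
\tag{2}
$$

The three regimes are the cases $a\to\infty$, $a=1/\mu$ and $a\to0$. To my knowledge, the range $0<\lambda\le1/3$ and the exact bandwidth condition are also new.

## 2. Proof of the Theorem

We use Lindeberg's central limit theorem [8, Section 27] in its bounded form:

> For each $n$, let $\xi_{n1},\dots,\xi_{nn}$ be i.i.d. and real. Suppose that $\operatorname{Var}\xi_{n1}\to\sigma^2<\infty$ and that $|\xi_{n1}|\le c_n$ for constants $c_n=o(\sqrt n)$. Then $n^{-1/2}\sum_j(\xi_{nj}-\mathrm E\xi_{nj})\to N(0,\sigma^2)$ in distribution.

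Put $\psi(t)=t^\lambda/\mu$ for $t\ge0$, and

$$
T=1/h,\qquad M=e^{\psi(T)},\qquad a=\psi'(T),\qquad U=X-x .
$$

As $T\to\infty$, $M$ grows faster than every power of $T$. Pairing $t$ with $-t$ in the definition of the estimator gives

$$
f_{nh}(x)=\frac1{\pi n}\sum_{j=1}^n\operatorname{Re}K(X_j-x),
\qquad K(y)=\int_0^Te^{ity+\psi(t)}\,dt .
$$

**Step 1: the kernel.** As functions of $T$, the quantities $K(0)$ and $M/a$ tend to infinity. Their derivatives are $M$ and $M\bigl(1-\frac{\lambda-1}{\lambda\psi(T)}\bigr)$. By l'Hôpital's rule,

$$
K(0)\sim M/a. \tag{3}
$$

Integrating $\frac{d}{dt}e^{ity+\psi(t)}=(iy+\psi'(t))\,e^{ity+\psi(t)}$ over $(0,T)$ gives

$$
(a+iy)K(y)=Me^{iTy}-1+R(y),
\qquad R(y)=\int_0^T\bigl(a-\psi'(t)\bigr)e^{ity+\psi(t)}\,dt .
$$

The function $\psi'$ is integrable and monotone on $(0,T]$, so $a-\psi'(t)$ does not change sign there. Hence, for every real $y$,

$$
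|R(y)|\le|R(0)|=|aK(0)-M+1|=o(M),
$$

where the last step is (3). Therefore

$$
K(y)=\frac{M}{a+iy}\,\bigl(e^{iTy}+o(1)\bigr)\qquad\text{uniformly in }y\in\mathbb R. \tag{4}
$$

**Step 2: the variance.** Since $Y$ and $Z$ are independent, $|\mathrm Ee^{itU}|\le e^{-\psi(t)}$ for $t\ge0$. Take expectations under the integral signs and use $\psi(s)\le\psi(s+t)$ to get

$$
|\mathrm EK(U)|\le T,\qquad
\bigl|\mathrm E[K(U)^2]\bigr|\le\int_0^T\!\!\int_0^Te^{\psi(s)+\psi(t)-\psi(s+t)}\,ds\,dt\le T^2M. \tag{5}
$$

Put $I=\mathrm E\,(a^2+U^2)^{-1}$. The identity $2(\operatorname{Re}z)^2=|z|^2+\operatorname{Re}(z^2)$, followed by (5) and (4), gives

$$
\operatorname{Var}\operatorname{Re}K(U)=\tfrac12\,\mathrm E|K(U)|^2+O(T^2M)
=\bigl(\tfrac12+o(1)\bigr)M^2I+O(T^2M).
$$

Since $I\ge(1+a^2)^{-1}\,\mathrm E(1+U^2)^{-1}$, the quantity $1/I$ grows at most like a power of $T$. Thus $T^2M=o(M^2I)$, and (2) follows.

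**Step 3: the three regimes.**

- If $\lambda>1$, then $a\to\infty$, and $a^2I=\mathrm E(1+U^2/a^2)^{-1}\to1$ by dominated convergence.
- If $\lambda=1$, then $a=1/\mu$, and $I=\mathrm E\,[\mu^2/(1+\mu^2U^2)]$.
- If $\lambda<1$, then $a\to0$, and $aI=\int g(x+as)(1+s^2)^{-1}ds\to\pi g(x)$ by dominated convergence.

Since $a=(\lambda/\mu)h^{1-\lambda}$, in each case $I/(2\pi^2r^2)\to\sigma^2$.

**Step 4: normality.** The left side of (1) equals $n^{-1/2}\sum_j(\xi_{nj}-\mathrm E\xi_{nj})$, where

$$
\xi_{nj}=\frac{\operatorname{Re}K(X_j-x)}{\pi rM}.
$$

Steps 2 and 3 give $\operatorname{Var}\xi_{n1}\to\sigma^2$. By (3),

$$
|\xi_{n1}|\le\frac{K(0)}{\pi rM}\sim\frac1{\pi ra}
=\frac{\mu}{\pi\lambda}\times
\begin{cases}1,&\lambda\ge1,\\ h^{-(1-\lambda)/2},&\lambda<1.\end{cases}
$$

By hypothesis this bound is $o(\sqrt n)$, so Lindeberg's theorem gives (1). $\qquad\blacksquare$

## 3. Why the proof is shorter

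The leading term in (4) is due to Van Es and Uh. Their approximating summand $V_{nj}$ in [1] equals $\operatorname{Re}[e^{iTy}/(1+iy/a)]$ at $y=X_j-x$. For $\lambda=1$ we have $R=0$, and the identity in Step 1 is the closed formula of [2]. Integration by parts at an endpoint is classical, and [1] uses it to expand $K(0)$. The saving comes from three observations.

1. **The remainder is largest at $y=0$.** So one application of l'Hôpital's rule bounds the *relative* error in (4) for all $y$. In [1] the normalized summand is approximated with an *absolute* error $O(h^\lambda)$. For $\lambda<1$ this must be compared with a standard deviation of order $h^{(1-\lambda)/2}$, which is the source of the restriction $\lambda>1/3$. A relative error needs no rate.

2. **The noise itself removes the oscillating terms.** Working with the exact kernel, the bound $|\mathrm Ee^{itU}|\le e^{-\psi(t)}$ gives (5) at once. This replaces both equidistribution statements.

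3. **The summands are bounded.** The inequality $|K(y)|\le K(0)$ replaces all the fourth-moment computations.

## 4. The bandwidth condition is necessary

This section is a complement and is not used in the proof of the Theorem.

**Proposition.** *Let $0<\lambda<1$, $n\to\infty$ and $h\to0$. If (1) holds, then $nh^{1-\lambda}\to\infty$.*

We use two standard facts.

- A symmetric stable law is a scale mixture of centred normal laws [9, Proposition 1.3.1]. Its density is therefore positive everywhere, and so $g(x)>0$.
- Feller's converse to Lindeberg's theorem [8, Sections 27–28] applies to arrays whose rows are i.i.d. and have lengths $n\to\infty$. Let the entries of a row be copies of a centred variable $W_n$ with variance $v_n\in(0,\infty)$. If the standardized row sums tend to $N(0,1)$, then for every $\varepsilon>0$,

$$
v_n^{-1}\,\mathrm E\bigl[W_n^2\,;\ |W_n|>\varepsilon\sqrt{nv_n}\,\bigr]\to0. \tag{6}
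$$

*Proof.* Suppose the conclusion fails, and pass to a subsequence along which $na$ is bounded. Let

$$
W_n=\frac aM\bigl(\operatorname{Re}K(U)-\mathrm E\operatorname{Re}K(U)\bigr).
$$

Steps 1–3 use only $h\to0$, and they give $v_n\sim a^2I/2\sim\pi g(x)a/2$. So $nv_n$ is bounded, and we can fix $\varepsilon>0$ with $\varepsilon\sqrt{nv_n}<1/5$ along the subsequence. They also show that the variance of the left side of (1) tends to $\sigma^2>0$, so (1) implies (6).

By (4), (5) and the inequality $|(1+is)^{-1}-1|\le|s|$ for real $s$,

$$
W_n\ge\cos(TU)-|U|/a-o(1),
$$

with a deterministic $o(1)$. For large $n$, therefore, $W_n\ge1/5$ on the event

$$
A_n=\{\,|U|\le a/4,\ \cos(TU)\ge1/2\,\}.
$$

The inequality $\cos(Ty)\ge1/2$ holds on one third of each period. The number of periods in $[-a/4,a/4]$ tends to infinity, because $aT=\lambda\psi(T)\to\infty$. Since $a\to0$ and $g$ is continuous, $\mathrm P(A_n)\sim g(x)a/6$.

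The left side of (6) is thus eventually at least $\mathrm P(A_n)/(25v_n)$, which tends to $1/(75\pi)>0$. This contradicts (6). $\qquad\blacksquare$
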